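\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Isometric embeddings of pseudoconvex domains]{Conformal boundary extension of isometric embeddings between strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a distance-preserving map between $C^2$ strongly pseudoconvex domains, of any dimensions greater than one, extends to a conformal CR or anti-CR embedding of the boundaries. For the Kobayashi and Carath\'eodory distances the map is holomorphic or antiholomorphic outside a compact set. For these distances and for the Bergman distance, the boundary map is smooth when the domains are. The compact set cannot be removed: in every positive codimension we construct Kobayashi-isometric embeddings of the ball that are neither holomorphic nor antiholomorphic. This answers a question of Gaussier and Seshadri in the negative.
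\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain. Its interior carries the Carath\'eodory and Kobayashi distances $c_D\le k_D$, and its boundary carries the Carnot-Carath\'eodory distance $d_{CC}$ of the Levi form. Balogh and Bonk \cite{BB} related $d_{CC}$ to the distance $d_K$ of any Finsler structure $K$ with the boundary behavior \eqref{bb} of the Kobayashi metric. Building on their work, Capogna and Le Donne considered a bijective $d_K$-isometry between two $C^\infty$-smooth domains in the same $\C^n$. Their main theorem \cite[Theorem 1.1]{CL} states that its boundary map is a diffeomorphism, conformal for $d_{CC}$.

Here we drop both surjectivity and the equality of dimensions. An \emph{isometric embedding} is a map that preserves distances, with no regularity assumed. We call a distance $d$ on $D$ \emph{admissible} if either $d=d_K$ with $K$ as in \eqref{bb}, or $c_D\le d\le k_D$.

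\begin{theorem}\label{main}
Let $D_1\subset\C^n$ and $D_2\subset\C^m$, $n,m\ge2$, be bounded strongly pseudoconvex domains with $C^2$ boundaries and admissible distances $d_1,d_2$. Every isometric embedding $f:(D_1,d_1)\to(D_2,d_2)$ extends continuously to $\ov{D}_1$, and its boundary map $F:\p D_1\to\p D_2$ has the following properties.
\begin{enumerate}
\item[(i)] $F$ is a biLipschitz embedding for $d_{CC}$, and it is conformal at every $p\in\p D_1$, in the sense that
$$\lim_{q\to p}\frac{d_{CC}(F(p),F(q))}{d_{CC}(p,q)}\quad\text{exists in }(0,\infty).$$
\item[(ii)] $F$ is the boundary value of a proper holomorphic or antiholomorphic map $\Phi:D_1\to D_2$, and $k_{D_2}(f(x),\Phi(x))\to0$ as $x\to\p D_1$.
\end{enumerate}
\end{theorem}

When $m>n$, smoothness of $F$ cannot be obtained by quoting an analogue of Fefferman's theorem \cite{Fe}. Proper holomorphic maps in positive codimension can be irregular at the boundary, even between balls \cite{Fr,Do}. We prove smoothness for the three invariant metrics considered in \cite{CL}. The Bergman metric of a domain in $\C^n$ is \emph{normalized} by dividing its metric tensor by $n+1$. On smooth strongly pseudoconvex domains its distance is then admissible.

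\begin{theorem}\label{smooth}
In the setting of Theorem~\ref{main}, suppose that either
\begin{enumerate}
\item[(a)] $c_{D_i}\le d_i\le k_{D_i}$ for $i=1,2$, or
\item[(b)] the boundaries are $C^\infty$ and $d_1,d_2$ are the normalized Bergman distances.
\end{enumerate}
Then $f=\Phi$ outside a compact subset of $D_1$, and in case {\rm(b)} everywhere. If the boundaries are $C^\infty$, then $\Phi\in C^\infty(\ov D_1)$ and $F$ is a $C^\infty$ embedding whose horizontal differential is a similarity for the Levi forms.
\end{theorem}

These two results contain the theorem of \cite{CL} for all the Finsler structures allowed there. Indeed, if $f$ is onto, Theorem~\ref{main} applied to $f$ and $f^{-1}$ shows that $\Phi$ or $\bar\Phi$ is biholomorphic. So $\Phi$ is a Kobayashi isometry, and Theorem~\ref{smooth} applies to it. For a general Finsler structure and $m>n$ we make no claim of smoothness.

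One would expect $f=\Phi$ everywhere in case (a) as well. Gaussier and Seshadri \cite{GS} proved that Kobayashi-isometric embeddings between $C^3$ strongly convex domains of any dimensions are holomorphic or antiholomorphic, and they recorded the strongly pseudoconvex case as open. The answer is negative in every positive codimension, and the exceptional compact set can be arbitrarily large. The hypothesis $n\ge2$ is also necessary.

\begin{theorem}\label{example}
{\rm(i)} Let $m>n\ge1$ and let $X$ be a compact subset of the unit ball $\B^n$. There exist $\eta>0$ and a bounded, star-shaped, $C^\infty$ strongly pseudoconvex domain $D\subset\C^m$ with the following property. For every $C^1$ function $u:\B^n\to\C$ supported in $X$ with $\|u\|_{C^1}<\eta$, the map $f(z)=(z,u(z),0,\dots,0)$ sends $\B^n$ into $D$ and
\begin{equation}\label{iso}
c_D(f(x),f(y))=k_D(f(x),f(y))=k_{\B^n}(x,y),\qquad x,y\in\B^n.
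\end{equation}
If $u\not\equiv0$, then $f$ is neither holomorphic nor antiholomorphic.

{\rm(ii)} There are a bounded $C^\infty$ strongly pseudoconvex domain $D\subset\C^2$ and a map $f:\B^1\to D$ satisfying \eqref{iso} that is holomorphic or antiholomorphic near no boundary point, and whose boundary map is $C^4$ on no arc.
\end{theorem}

For each $\alpha<1$, the domain in (i) can be taken arbitrarily $C^{1,\alpha}$-close to $\B^m$. A $C^2$-close domain would be strongly convex, and by \cite{GS} it would admit no such embedding.

Our strategy is to blow up $f$ at the boundary by Pinchuk's scaling method \cite{Pi}. Every limit is an isometric embedding between balls, hence linear or antilinear, and the Balogh--Bonk estimate makes the convergence uniform up to the boundary. This gives Theorem~\ref{main}. For Theorem~\ref{smooth} we compare $f$ and $\Phi$ along geodesic lines that stay near the boundary. For Theorem~\ref{example} we build a domain whose boundary touches the cylinder $\p\B^n\times\C^{m-n}$ along real segments that bound many analytic discs.

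Besides \cite{CL,GS}, the closest earlier results are the following. Antonakoudis \cite{An} extended \cite{GS} to strictly convex domains and to Teichm\"uller spaces. Seshadri and Verma \cite{SV} used scaling to show that an equidimensional isometry which is $C^1$ up to the boundary is CR or anti-CR there. Kim and Krantz \cite{KK} treated Kobayashi isometries of a $C^{2,\e}$ domain onto the ball, by combining small extremal discs, Lempert's representation and the Hartogs--Bochner theorem. We use the same three tools. Small extremal discs obtained from Forn\ae ss's convexification appear in \cite{BK,Hu,Ko,BFW}. Proving boundary smoothness by linearizing the map is an idea of Lempert \cite{L1} for the Kobayashi metric, and of Webster \cite{We} and Bell--Ligocka \cite{BL} for the Bergman metric.

\section{Preliminaries}

Strongly pseudoconvex and strongly convex domains are always bounded and of class $C^2$ at least. We write $\Delta$ for the unit disc, with $k_\Delta(0,s)=\tanh^{-1}s$, and $\kappa_D$ for the infinitesimal Kobayashi metric. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants.

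\subsection{Pseudoconvex domains and admissible distances}
Let $D\subset\C^n$, $n\ge2$, be strongly pseudoconvex. Its boundary is connected. Let $\delta(x)$ be the Euclidean distance from $x$ to $\p D$, let $\Pi(x)$ be a nearest boundary point, and let $\nu$ be the outer unit normal. Fix a $C^2$ defining function $\rho$ equal to the signed distance near $\p D$. There $\p\rho_x(Z)=\frac12\langle Z,\nu(\Pi x)\rangle$.

Let $L(p,Z)=\sum\rho_{z_j\bar z_k}(p)Z_j\bar Z_k$ and $H_p=\ker\p\rho_p$. The distance $d_{CC}$ is the infimum of the $L^{1/2}$-lengths of curves in $\p D$ tangent to $H$. For a vector $Z$ at $x$, write $Z=Z_H+Z_N$ with $Z_H\in H_{\Pi x}$ and $Z_N\in\C\nu(\Pi x)$.

A Finsler structure $K(x,Z)$ is upper semicontinuous, absolutely homogeneous in $Z$, and locally comparable to $|Z|$. As in \cite{CL}, we require that for every $\e\in(0,1)$ there be $\delta_0,C>0$ such that, whenever $\delta=\delta(x)<\delta_0$,
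\begin{equation}\label{bb}
\begin{gathered}
(1-C\sqrt\delta)K_{-\e}\le K(x,Z)\le(1+C\sqrt\delta)K_{\e},\\
\text{where}\quad K_{\pm\e}^2=\frac{|Z_N|^2}{4\delta^2}+(1\pm\e)\frac{L(\Pi x,Z_H)}{\delta}.
\end{gathered}
\end{equation}
The next statement collects Theorem 1.1 and Propositions 1.2 and 3.1 of \cite{BB}.

\begin{proposition}[Balogh--Bonk]\label{BBprop}
The metric $\kappa_D$ satisfies \eqref{bb}. If $K$ satisfies \eqref{bb}, then $d_K-g$ is bounded on $D\times D$, where
$$g(x,y)=2\log\frac{d_{CC}(\Pi x,\Pi y)+\max(\delta(x),\delta(y))^{1/2}}{(\delta(x)\delta(y))^{1/4}}.$$
Moreover $d_{CC}(p,q)^2\asymp|p-q|^2+|\p\rho_p(q-p)|$ for $p,q\in\p D$.
\end{proposition}

For $x,y\in\ov D$ set
$$E(x,y)=\delta(x)+\delta(y)+|x-y|^2+|\p\rho_x(y-x)|.$$
Replacing $x,y$ by $\Pi x,\Pi y$ changes the last two terms by $O(\delta(x)+\delta(y))$. Hence
\begin{equation}\label{E}
E(x,y)\asymp\delta(x)+\delta(y)+d_{CC}(\Pi x,\Pi y)^2,\qquad
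e^{k_D(x,y)}\asymp\frac{E(x,y)}{\sqrt{\delta(x)\delta(y)}}.
\end{equation}
In particular $E$ is symmetric and satisfies the triangle inequality, both up to constants. The second relation in \eqref{E} and the estimate \eqref{bb} also hold in $\Delta$, where $E(x,y)\asymp|1-x\bar y|$.

Integrating \eqref{bb}, we get for small $t$, for $0<s<t$, and for $\delta(y),\delta(y')\le t$,
\begin{equation}\label{normal}
\begin{aligned}
k_D(p-s\nu(p),p-t\nu(p))&\le\tfrac12\log(t/s)+C\sqrt t,\\
k_D(y,y')&\ge\tfrac12\big|\log(\delta(y)/\delta(y'))\big|-C\sqrt t.
\end{aligned}
\end{equation}
We shall also use an estimate of Nikolov and Thomas \cite[Theorem 1.6]{NT}:
\begin{equation}\label{NT}
0\le k_D(x,y)-c_D(x,y)\le C|x-y|^{1/2},\qquad x,y\in D.
\end{equation}

\subsection{Convex domains and complex geodesics}\label{convex}
A \emph{complex geodesic} is a holomorphic map from $\Delta$ that preserves the Kobayashi distance. We recall Lempert's theory for a strongly convex domain $\Omega$; see \cite{L1,L2,JP}. One has $c_\Omega=k_\Omega$, and Kobayashi balls are convex. There is a complex geodesic through any two points, and through any point in any direction. A holomorphic disc that preserves the distance of one pair of distinct points is a complex geodesic.

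If $\p\Omega$ is $C^\infty$ and $x\in\Omega$, the \emph{circular representation} $R_x:\ov\Omega\to\C^n$ is defined by
$$R_x(\psi(\zeta))=\zeta\psi'(0)\quad\text{for all complex geodesics $\psi$ with $\psi(0)=x$.}$$
It is a $C^\infty$ diffeomorphism of $\ov\Omega\setminus\{x\}$ onto $\{Z:0<\kappa_\Omega(x,Z)\le1\}$.

We pass to convex domains by \cite[Proposition 1]{Fo}; see also \cite{Ko,Ni}.

\begin{proposition}[Forn\ae ss]\label{fornaess}
Let $D\subset\C^n$ be strongly pseudoconvex and $p\in\p D$. There are a neighborhood $W$ of $p$, a strongly convex domain $\Omega\subset\C^n$, of class $C^\infty$ if $D$ is, and a holomorphic map $\iota:D\cup W\to\C^n$, injective on $W$, such that $\iota(D)\subset\Omega$ and $\iota(D\cap W)=\Omega\cap\iota(W)$.
\end{proposition}

\subsection{Asymptotic isometries}
Let $D_1$ be strongly pseudoconvex or equal to $\Delta$, and let $D_2$ be strongly pseudoconvex. The \emph{defect} of a continuous map $f:D_1\to D_2$ is
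$$|k_{D_2}(f(x),f(y))-k_{D_1}(x,y)|.$$
We call $f$ an \emph{asymptotic isometry} if its defect is bounded, and tends to $0$ along all sequences with $x_j\to\p D_1$ and $k_{D_1}(x_j,y_j)$ bounded.

\begin{lemma}\label{rough}
A continuous map $f$ of bounded defect extends continuously to $\ov D_1$, and
$$\delta(f(x))\asymp\delta(x),\qquad E(f(x),f(y))\asymp E(x,y),\qquad x,y\in\ov D_1.$$
For fixed domains and fixed $o\in D_1$, the constants depend only on a bound for the defect and a lower bound for $\delta(f(o))$.
\end{lemma}

\begin{proof}
We have $E(o,\cdot)\asymp1$ and $E(f(o),\cdot)\asymp1$. So \eqref{E}, applied to $(o,x)$ and its image, gives the first relation in $D_1$. Applied to $(x,y)$, it then gives the second. Thus $|f(x)-f(y)|^2\lesssim E(x,y)\to0$ when $x,y$ tend to the same boundary point. Hence $f$ extends, and the relations persist by continuity.
\end{proof}

\section{Blow-ups at the boundary, after Pinchuk}

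\subsection{Scaling the domain}
For $(z,w)\in\C^{n-1}\times\C$ let $r(z,w)=\re w-|z|^2$, and put $\HH^n=\{r>0\}$ and $\mathbf e=(0,1)$. The Cayley transform $(z,w)\mapsto(2z,1-w)/(1+w)$ maps $(\HH^n,\mathbf e)$ onto $(\B^n,0)$. The Kobayashi metric of $\HH^n$ is given by
$$\kappa_{\HH^n}^2=|\p r|^2/r^2+|dz|^2/r.$$
Let $d_\infty$ be the Carnot-Carath\'eodory distance on the Heisenberg group $\p\HH^n$, for the distribution $\ker\p r$ and the length element $|dz|$. For $a,b\in\ov{\HH^n}$ put
$$E_\infty(a,b)=r(a)+r(b)+|z(a)-z(b)|^2+|\p r_a(b-a)|.$$
This vanishes exactly when $a=b\in\p\HH^n$.

Let $x\in D$ be near the boundary, and put $p=\Pi x$ and $t=\delta(x)$. Choose a complex linear map $A:\C^{n-1}\to H_p$ with $L(p,Az)=|z|^2$, and let $Q(Y)=\sum\rho_{z_jz_k}(p)Y_jY_k$. Define a polynomial automorphism $S_x$ of $\C^n$ by
\begin{equation}\label{S}
S_x^{-1}(z,w)=p+\sqrt t\,Az-t\big(w+Q(Az)\big)\nu(p).
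\end{equation}
Then $S_x(p)=0$, $S_x(x)=\mathbf e$ and $|Az|\asymp|z|$. Taylor's formula and the uniform continuity of the second derivatives of $\rho$ give
\begin{equation}\label{C2}
r_x:=-t^{-1}\rho\circ S_x^{-1}\longrightarrow r\quad\text{in $C^2_{\rm loc}(\C^n)$ as }\delta(x)\to0.
\end{equation}
This construction, and parts (i)--(iii) below, apply to $D=\Delta$ as well.

\begin{lemma}\label{scaling}
Let $x_j\to\p D$, and write $t_j=\delta(x_j)$ and $S_j=S_{x_j}$. Let $y_j,y_j'\in\ov D$.
\begin{enumerate}
\item[(i)] The points $S_jy_j$ are bounded if and only if $E(x_j,y_j)\lesssim t_j$. If $y_j\in D$, they eventually lie in a compact subset of $\HH^n$ if and only if $k_D(x_j,y_j)$ is bounded.
\end{enumerate}
Suppose now that $S_jy_j\to a$ and $S_jy_j'\to b$.
\begin{enumerate}
\item[(ii)] The upper and lower limits of $E(y_j,y_j')/t_j$ are comparable to $E_\infty(a,b)$, with constants depending only on $D$.
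\item[(iii)] If $a,b\in\HH^n$ and $K$ satisfies \eqref{bb}, then $d_K(y_j,y_j')\to k_{\HH^n}(a,b)$.
\item[(iv)] If $y_j,y_j'\in\p D$, then $d_{CC}(y_j,y_j')/\sqrt{t_j}\to d_\infty(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$ where possible.

(i) Write $y=p+Y-\sigma\nu(p)$ with $Y\in H_p$. Then $\delta(y)\lesssim|Y|^2+|\sigma|$ and $\p\rho_x(y-x)=(t-\sigma)/2$. With $S_xy=(z,w)$ this gives
$$E(x,y)\asymp t+|Y|^2+|\sigma|\asymp t(1+|z|^2+|w|).$$
The first assertion follows. By \eqref{E}, and since $E(x,y)\ge t+\delta(y)$, the distance $k_D(x,y)$ is bounded exactly when $E(x,y)\asymp t\asymp\delta(y)$. With \eqref{C2}, this gives the second assertion.

(ii) By \eqref{S} and \eqref{C2} we have $\delta(y)/t\to r(a)$, $\delta(y')/t\to r(b)$, and
\begin{align*}
|y-y'|^2/t&=|A(z(a)-z(b))|^2+o(1),\\
\p\rho_y(y'-y)/t&=-\p r_a(b-a)+O(|z(a)-z(b)|^2)+o(1).
\end{align*}

(iii) Let $V$ be a vector at a point $c$ in a compact subset of $\HH^n$. Put $y=S_x^{-1}c$ and $Z=dS_x^{-1}V$. Then
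$$\delta(y)=t\,r_x(c),\qquad|Z_N|=2t|\p r_x(V)|,\qquad L(\Pi y,Z_H)=t\big(|dz(V)|^2+o(|V|^2)\big).$$
By \eqref{bb}, $K(y,Z)/\kappa_{\HH^n}(c,V)\to1$ uniformly for $V\ne0$. Since $\HH^n$ is complete, almost minimizing curves stay in a fixed compact set after scaling. So the distances converge.

(iv) In a bounded region, the scaled horizontal curves are the solutions of $\dot w=\beta_j(z,w)\cdot\dot z$ that start on $\{r_{x_j}=0\}$. Here $\beta_j=-\p_zr_{x_j}/\p_wr_{x_j}$ tends to $2\bar z$ in $C^1_{\rm loc}$. The length of such a curve before scaling is $\sqrt{t_j}(1+o(1))\int|\dot z|$.

Almost minimizing curves from $y_j$ to $y_j'$ have length $O(\sqrt{t_j})$. By (i) they stay in a bounded region after scaling, and they subconverge to a horizontal curve from $a$ to $b$. So the lower limit is at least $d_\infty(a,b)$.

Conversely, take a horizontal curve from $a$ to $b$, and solve the $j$th equation with the same $\dot z$ and initial point $S_jy_j$. The endpoints converge to $b$. By (ii) and \eqref{E}, the remaining gap to $y_j'$ has $d_{CC}$-size $o(\sqrt{t_j})$. So the upper limit is at most $d_\infty(a,b)$.
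\end{proof}

\begin{corollary}\label{asym}
An isometric embedding for admissible distances is an asymptotic isometry.
\end{corollary}

\begin{proof}
An admissible distance $d$ induces the usual topology, and $d-k_D$ is bounded by Proposition~\ref{BBprop} or \eqref{NT}. So Lemma~\ref{rough} applies, and $f$ is proper. If $x_j\to\p D$ and $k_D(x_j,y_j)$ is bounded, then $|x_j-y_j|\to0$ by Lemma~\ref{scaling}(i). Hence $(d-k_D)(x_j,y_j)\to0$, by Lemma~\ref{scaling}(iii) or \eqref{NT}. Apply this in both domains.
\end{proof}

\subsection{Scaling the map}

\begin{proposition}\label{blowup}
Let $D_1\subset\C^n$ be strongly pseudoconvex or equal to $\Delta$, and let $D_2\subset\C^m$ be strongly pseudoconvex. Suppose that the maps $f_j:D_1\to D_2$ either all equal one asymptotic isometry, or all preserve the Kobayashi distance and send a fixed point into a fixed compact set. Let $x_j\to\p D_1$ and
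$$G_j=S_{f_j(x_j)}\circ f_j\circ S_{x_j}^{-1}.$$
Then along a subsequence $G_j-G\to0$ uniformly on the intersection of $S_{x_j}(\ov D_1)$ with any bounded set, where
$$G(z,w)=(Uz,w)\qquad\text{or}\qquad G(z,w)=(U\bar z,\bar w)$$
for a complex linear isometry $U:\C^{n-1}\to\C^{m-1}$.
\end{proposition}

\begin{proof}
Let $a_j\to a$ and $b_j\to b$ in $\HH^n$. By Lemma~\ref{scaling}(i) and (iii), the points $G_j(a_j)$ eventually stay in a compact subset of $\HH^m$, and $k_{\HH^m}(G_ja_j,G_jb_j)\to k_{\HH^n}(a,b)$. A diagonal argument gives a subsequence converging locally uniformly on $\HH^n$ to an isometric embedding $G:\HH^n\to\HH^m$. We have $G(\mathbf e)=\mathbf e$, and $r\circ G\asymp r$ by Lemma~\ref{rough}.

Let $T:\B^n\to\B^m$ correspond to $G$ under the Cayley transforms, so that $T(0)=0$. Recall that
$$\cosh^2k_{\B}(a,b)=\frac{|1-\langle a,b\rangle|^2}{(1-|a|^2)(1-|b|^2)}.$$
Thus $|Ta|=|a|$, and uniqueness of geodesics gives $T(sa)=sT(a)$ for $0\le s\le1$. So $|1-s\langle Ta,Tb\rangle|=|1-s\langle a,b\rangle|$ for these $s$. Therefore $\langle Ta,Tb\rangle$ and $\langle a,b\rangle$ have the same real part and the same modulus.

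The first fact makes $T$ a real linear isometry. By the second, the polynomials $\im\langle Ta,Tb\rangle$ and $\im\langle a,b\rangle$ have equal squares, so they agree up to one global sign. Hence $T$ is complex linear or antilinear. Since $r(G(0,s))\to\infty$ as $s\to+\infty$, the map $T$ sends $(0,-1)$ to $(0,-1)$. This gives the stated form of $G$.

It remains to consider $a_j\in S_{x_j}(\ov D_1)$ converging to $a\in\p\HH^n$. The points $G_j(a_j)$ are bounded by Lemmata~\ref{rough} and \ref{scaling}(i). If $b$ is a limit point, Lemmata~\ref{rough} and \ref{scaling}(ii) give
$$E_\infty(b,G(c))\lesssim E_\infty(a,c)\qquad\text{for all }c\in\HH^n.$$
Letting $c\to a$ yields $b=G(a)$.
\end{proof}

\begin{corollary}\label{euclid}
For $f_j$ as above, let $a_j,b_j\in\ov D_1$ satisfy $0<t_j:=E(a_j,b_j)\to0$. Then
$$|a_j-b_j|-o(\sqrt{t_j})\lesssim|f_j(a_j)-f_j(b_j)|\lesssim|a_j-b_j|+o(\sqrt{t_j}).$$
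\end{corollary}

\begin{proof}
It suffices to argue along subsequences. Blow up at $x_j=\Pi a_j-t_j\nu(\Pi a_j)$. The scaled points are bounded by Lemma~\ref{scaling}(i). By \eqref{S}, $|a_j-b_j|/\sqrt{t_j}$ is comparable, up to $o(1)$, to the distance between their $z$-components. The same holds in the target, where $\delta(f_j(x_j))\asymp t_j$. Finally, $G$ preserves the distance between $z$-components.
\end{proof}

\section{Conformality of the boundary map}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the conclusions for every asymptotic isometry $f$, which suffices by Corollary~\ref{asym}. Lemma~\ref{rough} and \eqref{E} give the continuous extension and the biLipschitz property.

\smallskip\noindent\emph{Step 1: all blow-ups have the same type.}
For $x$ near $\p D_1$ put $x^*=x-i\delta(x)\nu(\Pi x)=S_x^{-1}(0,1+i)$ and
$$\sigma(x)=\frac{\im\langle f(x)-f(x^*),\nu(\Pi f(x))\rangle}{\delta(f(x))}.$$
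By \eqref{S}, $\sigma(x_j)$ tends to $1$ along a sequence with holomorphic blow-up, and to $-1$ along one with antiholomorphic blow-up. So $|\sigma|\to1$ at the boundary. Since $\sigma$ is continuous and thin collars are connected, only one type occurs. Replacing $D_2$ by its complex conjugate if necessary, we assume that every blow-up has the form $G(z,w)=(Uz,w)$.

\smallskip\noindent\emph{Step 2: $F$ is CR.}
Let $Y$ be a $C^1$ section of $H$ on $\p D_1$, let $J$ be multiplication by $i$, and let $\theta_s,\theta_s'$ be the flows of $Y,JY$. We claim that
\begin{equation}\label{CR}
F\circ\theta_s'-F-i(F\circ\theta_s-F)=o(s)\quad\text{uniformly as }s\to0^+.
\end{equation}
Given $p_j\in\p D_1$ and $s_j\to0^+$, blow up at $x_j=p_j-s_j^2\nu(p_j)$. The points $a_j=S_{x_j}(\theta_{s_j}p_j)$ and $b_j=S_{x_j}(\theta'_{s_j}p_j)$ are bounded, by \eqref{E} and Lemma~\ref{scaling}(i). Also $z(b_j)-iz(a_j)\to0$. As $U$ is complex linear, we get $z(G_jb_j)-iz(G_ja_j)\to0$, and $G_j(0)\to0$. Since $\delta(f(x_j))\asymp s_j^2$, formula \eqref{S} in the target gives \eqref{CR}.

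Divide \eqref{CR} by $s$, integrate over $\p D_1$ and change variables. In the limit,
$$\int_{\p D_1}F\,\operatorname{div}(Y+iJY)\,dS=0\qquad\text{for all }Y.$$
This is the weak form of the tangential Cauchy--Riemann equations. By the Hartogs--Bochner theorem for continuous CR functions on a connected $C^2$ boundary (see \cite{Ky}), $F$ extends to a continuous map $\Phi:\ov D_1\to\C^m$ that is holomorphic in $D_1$.

\smallskip\noindent\emph{Step 3: $\Phi$ is asymptotic to $f$.}
Let $x_j\to\p D_1$, with blow-up $G$ along a subsequence, and put $\Phi_j=S_{f(x_j)}\circ\Phi\circ S_{x_j}^{-1}$. Fix a unit vector $z_0\in\C^{n-1}$, which is possible since $n\ge2$. Let $\Sigma_j$ be the component containing $\mathbf e$ of $S_{x_j}(D_1)\cap(\C z_0\times\{1\})$.

By \eqref{C2} these plane domains are uniformly bounded. On their boundaries $\Phi_j=G_j$, so $\Phi_j-G\to0$ uniformly there. The maximum principle gives $\Phi_j(\mathbf e)\to\mathbf e$. Hence $\Phi(x)\in D_2$ for all $x$ in a collar $N$ of $\p D_1$, and $k_{D_2}(f(x),\Phi(x))\to0$ by Lemma~\ref{scaling}(iii).

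Let $V$ be the component of $\Phi^{-1}(D_2)$ containing $N$. If $V\ne D_1$, there are $y_j\in V$ converging in $D_1$ with $\Phi(y_j)\to\p D_2$. Choose a holomorphic function $h$ on $D_2$ that is unbounded on $\{\Phi(y_j)\}$. By Hartogs' theorem $h\circ\Phi|_N$ extends to $D_1$. The extension equals $h\circ\Phi$ on $V$, so it is unbounded on $\{y_j\}$, a contradiction. So $\Phi(D_1)\subset D_2$. Since $\Phi(\p D_1)\subset\p D_2$, the map is proper, and (ii) is proved.

\smallskip\noindent\emph{Step 4: $F$ is conformal.}
Fix $p\in\p D_1$, and put $x_t=p-t\nu(p)$ and $\lambda(t)=\delta(\Phi(x_t))/t$. By (ii) and \eqref{normal}, $\delta(\Phi(x_t))/\delta(f(x_t))\to1$, so $\lambda(t)\asymp1$. Since $\Phi$ does not increase the Kobayashi distance, \eqref{normal} gives
$$\lambda(t)\le e^{C\sqrt t}\lambda(s)\qquad\text{for }0<s<t.$$
Hence $\limsup\lambda\le\liminf\lambda$ at $0$, and $\delta(f(x_t))/t$ has a limit $\lambda_p\in(0,\infty)$.

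Let $q_j\to p$ in $\p D_1\setminus\{p\}$, put $t_j=d_{CC}(p,q_j)^2$, and blow up at $x_{t_j}$. Along a subsequence the scaled points $q_j$ converge to some $b$. Lemma~\ref{scaling}(iv) gives $d_\infty(0,b)=1$ and
$$\frac{d_{CC}(F(p),F(q_j))}{\sqrt{\delta(f(x_{t_j}))}}\longrightarrow d_\infty(0,G(b)).$$
Minimizing curves from the origin of a Heisenberg group project into complex lines; see \cite{HZ}. So $d_\infty(0,(z,w))$ is a function of $|z|$ and $\im w$ that does not depend on the dimension. Thus $d_\infty(0,G(b))=1$, and the limit in (i) equals $\sqrt{\lambda_p}$.
\end{proof}

\begin{remark}
The argument in \cite{CL} uses the assertion (Theorem 4.1 there) that $d_K-g$ is small between points approaching two distinct nearby boundary points. We have avoided it because it fails in the vertical direction. Indeed $d_\infty(0,(0,i\tau))^2=\pi|\tau|$. Consequently, in the ball, $g(x,y)-k_{\B^n}(x,y)\to\log\pi$ if first $x\to(0,1)$ and $y\to(0,e^{i\tau})$, and then $\tau\to0$.
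\end{remark}

\section{Holomorphy near the boundary and smooth extension}

\subsection{Lemmata}
Call a pair of distinct points $a,b$ in the closure of a domain \emph{$M$-horizontal} if $E(a,b)\le M|a-b|^2$. In this subsection $\Omega$ is a $C^2$ strongly convex domain of dimension at least two. By Lemma~\ref{rough}, its complex geodesics extend continuously to $\ov\Delta$ and map $\p\Delta$ into $\p\Omega$.

\begin{lemma}\label{small}
Let $(a_j,b_j)$ be $M$-horizontal pairs with $|a_j-b_j|\to0$, and let $\psi_j$ be complex geodesics with $a_j,b_j\in\psi_j(\ov\Delta)$. Then $\operatorname{diam}\psi_j(\Delta)\to0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\psi_j(\Delta)$ contains points $u,v$ with $|u-v|\ge\eta>0$. On the geodesic segment between them in $\psi_j(\Delta)$, choose $o$ with $|o-u|,|o-v|\ge\eta/2$. Additivity of $k_\Omega$ along the segment and \eqref{E} give
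$$\delta(o)E(u,v)\asymp E(u,o)E(o,v)\ge(\eta/2)^4.$$
So after reparametrization the points $\psi_j(0)$ lie in a compact set.

Write $a_j=\psi_j(\alpha_j)$ and $b_j=\psi_j(\beta_j)$. By Lemma~\ref{rough}, $t_j:=E(\alpha_j,\beta_j)\asymp E(a_j,b_j)\to0$. In the disc $|\alpha_j-\beta_j|\lesssim t_j$, so Corollary~\ref{euclid} gives $|a_j-b_j|^2=o(t_j)$. This contradicts horizontality.
\end{proof}

\begin{lemma}\label{cover}
There is $M$ such that every $x\in\Omega$ near $\p\Omega$ equals $\psi(0)$ for a complex geodesic $\psi$ for which the pair $(\psi(1),\psi(-1))$ is $M$-horizontal and $E(\psi(1),\psi(-1))\le M\delta(x)$.
\end{lemma}

\begin{proof}
Put $p=\Pi x$ and $t=\delta(x)$. Choose $\psi$ with $\psi(0)=x$ and $\psi'(0)\in H_p$. Then $|\psi'(0)|\gtrsim\sqrt t$ by \eqref{bb}. The holomorphic function $h=\langle p-\psi,\nu(p)\rangle$ satisfies $h(0)=t$, and $\re h\gtrsim|\psi-p|^2$ by strong convexity. So on $\p\Delta$ we have $E(p,\psi)\lesssim|h|$ and $|h|^{3/4}\lesssim\re(h^{3/4})$.

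For $|\zeta|=1$ let $\mathsf E(\zeta)=E(\psi(\zeta),\psi(-\zeta))$ and $\mathsf d(\zeta)=|\psi(\zeta)-\psi(-\zeta)|$. By the mean value property, the mean of $\mathsf E^{3/4}$ is $\lesssim t^{3/4}$. By Cauchy's formula, the mean of $\mathsf d$ is at least $2|\psi'(0)|\gtrsim\sqrt t$. Hence at some $\zeta$,
$$\mathsf E^{3/4}+t^{3/4}\le Ct^{1/4}\mathsf d.$$
Since $\mathsf d\le\mathsf E^{1/2}$, this gives $\mathsf E\le C^4t$ and $\mathsf d^2\ge t/C^2$. Rotate $\Delta$ so that $\zeta=1$.
\end{proof}

\begin{lemma}\label{unique}
Let $\gamma:((-1,1),k_\Delta)\to(\Omega,k_\Omega)$ be an isometric embedding, and let $\chi:\Delta\to\Omega$ be holomorphic. If $k_\Omega(\gamma(s),\chi(s))\to0$ as $s\to\pm1$, then $\gamma=\chi$ on $(-1,1)$.
\end{lemma}

\begin{proof}
If the average of two holomorphic discs in $\Omega$ is a complex geodesic, then the discs coincide. Indeed, points of $\p\Omega$ are extreme, so their radial limits agree almost everywhere.

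This implies that real geodesics are unique. Suppose $y_0,y_1$ are both at distance $R>0$ from $a$ and $R'$ from $b$, where $R+R'=k_\Omega(a,b)$. By convexity of balls and the triangle inequality, $(y_0+y_1)/2$ is at distance exactly $R$ from $a$. Take complex geodesics sending $(0,\tanh R)$ to $(a,y_0)$ and to $(a,y_1)$. Their average is a complex geodesic, so $y_0=y_1$.

Consequently $\gamma$ agrees on $[-s,s]$ with a complex geodesic $\chi_0$, which is independent of $s$ by the identity theorem. Let $\mu=(\chi_0+\chi)/2$. By convexity of balls, $k_\Omega(\mu(s),\gamma(s))\to0$ as $s\to\pm1$. The function
$$s\longmapsto k_\Delta(-s,s)-k_\Omega(\mu(-s),\mu(s)),\qquad0<s<1,$$
is nonnegative and nondecreasing, and it tends to $0$ as $s\to1$. So it vanishes, $\mu$ is a complex geodesic, and $\chi=\chi_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{smooth} in case (a)}
We may assume that $\Phi$ is holomorphic. Fix $p\in\p D_1$, put $q=F(p)$, and let $(\iota_i,\Omega_i,W_i)$ be given by Proposition~\ref{fornaess} at $p$ and $q$. We use $\iota_i$ to identify $D_i\cap W_i$ with a subset of $\Omega_i$.

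Near $p$ and $q$ this identification changes $|a-b|$ and $E(a,b)$ only by bounded factors. Indeed, $\rho_{\Omega_i}\circ\iota_i$ is a positive $C^1$ multiple of $\rho_{D_i}$, and $\iota_i(b)-\iota_i(a)=(d\iota_i)_a(b-a)+O(|a-b|^2)$. On $D_i\cap W_i$ we have
$$k_{\Omega_i}=c_{\Omega_i}\le c_{D_i}\le d_i\le k_{D_i},$$
with equality throughout along any complex geodesic of $\Omega_i$ that lies in $W_i$.

By Lemma~\ref{rough} and Corollary~\ref{euclid}, for each $M$ there is $M'$ such that $f$ maps $M$-horizontal pairs close enough to $p$ to $M'$-horizontal pairs close to $q$. By Lemma~\ref{small}, the complex geodesics through both pairs are small. Therefore
\begin{equation}\label{exact}
k_{\Omega_2}(f(a),f(b))=k_{\Omega_1}(a,b)
\end{equation}
for all $M$-horizontal pairs of $D_1$ in a neighborhood of $p$ that depends on $M$.

\smallskip\noindent\emph{Holomorphy.}
For $x\in D_1$ near $p$, take $\psi$ from Lemma~\ref{cover} in $\Omega_1$. By Lemma~\ref{small} its image shrinks to $p$ as $x\to p$, so we may regard it as a disc in $D_1$. The curve $\gamma=f\circ\psi|_{(-1,1)}$ is $1$-Lipschitz from $k_\Delta$ to $k_{\Omega_2}$.

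For $s$ close to $1$, the pair $(\psi(s),\psi(-s))$ is $2M$-horizontal. By \eqref{exact}, $\gamma$ preserves the distance between $-s$ and $s$, so it is an isometric embedding. By Theorem~\ref{main}(ii), Lemma~\ref{unique} applies with $\chi=\Phi\circ\psi$, and it gives $f(x)=\Phi(x)$. Since $p$ was arbitrary, $f=\Phi$ outside a compact set.

\smallskip\noindent\emph{Smoothness.}
Suppose the boundaries are $C^\infty$. Let $x=S_{p-t\nu(p)}^{-1}(z_0,1)$ with $|z_0|=1/2$. Then $E(x,p)\asymp t\asymp|x-p|^2$, so $(x,p)$ is $M$-horizontal with $M$ independent of $t$.

Fix $t$ small. For $y\in D_1$ sufficiently close to $p$, the pair $(x,y)$ is $2M$-horizontal. Let $\psi$ be the complex geodesic of $\Omega_1$ through $y$ with $\psi(0)=x$. By Lemma~\ref{small} it lies in the region where $f$ is holomorphic. By \eqref{exact}, $f\circ\psi$ is a complex geodesic of $\Omega_2$. Hence the circular representations of Section~\ref{convex} satisfy
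\begin{equation}\label{linear}
R_{f(x)}\circ f=df_x\circ R_x\qquad\text{near $p$ in }\ov D_1.
\end{equation}
The maps $R_x$ and $R_{f(x)}$ extend to $C^\infty$ diffeomorphisms near $p$ and $q$. The linear map $df_x$ is injective, since $f$ is locally biLipschitz in $D_1$ for the Euclidean distance. Thus $f$ is a $C^\infty$ immersion up to the boundary near $p$. Being injective, $F$ is an embedding.

Finally, $\rho_{D_2}\circ\Phi=\lambda\rho_{D_1}$ near $\p D_1$, with $\lambda$ smooth and positive. Applying $\p\bar\p$ gives $L(q,dF_pZ)=\lambda(p)L(p,Z)$ for $Z\in H_p$. \qed

\subsection{Proof of Theorem~\ref{smooth} in case (b)}
Let $D\subset\C^n$ be $C^\infty$ strongly pseudoconvex, and let $p\in\p D$. By \cite{Fe,BS}, near $(p,p)$ the Bergman kernel has the form
$$\mathcal B(z,y)=a(z,y)\Psi(z,y)^{-n-1}+a'(z,y)\log\Psi(z,y).$$
Here $a,a',\Psi$ are smooth up to the boundary, $a(p,p)\ne0$, and $-\Psi(z,z)$ is a strictly plurisubharmonic defining function. Moreover $\bar\p_z\Psi$ and $\p_y\Psi$ vanish to infinite order on the diagonal, and $\re\Psi>0$ off the boundary diagonal. It follows that
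\begin{equation}\label{bergman}
g_{j\bar k}(z,\bar y):=\frac{\p_{z_j}\p_{\bar y_k}\log\mathcal B}{n+1}
=\frac{\Psi_{z_j}\Psi_{\bar y_k}}{\Psi^2}-\frac{\Psi_{z_j\bar y_k}}{\Psi}+O(1).
\end{equation}
On the diagonal this is $\p\bar\p(-\log\delta)+O(1)$, which satisfies \eqref{bb}. So the normalized Bergman distance is admissible.

By \eqref{bergman} we also have
$$(-1)^n\Psi^{n+1}\det(g_{j\bar k})=\det\begin{pmatrix}\Psi&\Psi_{\bar y_k}\\ \Psi_{z_j}&\Psi_{z_j\bar y_k}+O(\Psi)\end{pmatrix}.$$
At $(p,p)$ the right side tends, up to sign, to the Levi determinant, which is not zero. Let $R_y$ now denote Bergman's representative map. This is $z\mapsto(\p_{\bar y_k}\log\mathcal B(z,y))_k$, followed by the affine map that makes $R_y(y)=0$ and $(dR_y)_y=\mathrm{id}$. It is meromorphic on $D$. We have shown that, for $y\in D$ close to $p$, it is smooth up to the boundary near $p$, with invertible differential at $p$.

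\smallskip\noindent\emph{Holomorphy.}
As before, assume that the blow-ups of $f$ are holomorphic. An isometric embedding of Riemannian manifolds preserves geodesics and angles, so it is linear in normal coordinates. Thus $f$ is smooth and $\nabla df=0$. Both metrics are K\"ahler, so $\bar\p f$ is parallel and has constant norm.

Take a blow-up $G_j\to G$. The scaled metrics converge locally uniformly, by the proof of Lemma~\ref{scaling}(iii). So the $dG_j$ are locally bounded, and they converge to $dG$ weakly in $L^2_{\rm loc}$. Measure $dG_j(a)$ with the metrics of $\HH^n$ at $a$ and of $\HH^m$ at $G(a)$. Its Hilbert--Schmidt norm tends locally uniformly to $\sqrt{2n}$, which is the norm of $dG(a)$. Hence the convergence is strong, and $\bar\p G_j\to0$ in $L^2_{\rm loc}$. The constant $|\bar\p f|$ is therefore zero, and $f=\Phi$.

\smallskip\noindent\emph{Smoothness.}
Put $\Gamma^l_{jk}(z,\bar y)=g^{\bar sl}\p_{z_j}g_{k\bar s}$ in each domain. The equation $\nabla df=0$ says that
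$$f^\alpha_{jk}(z)+\Gamma^\alpha_{\beta\gamma}\big(f(z),\ov{f(y)}\big)f^\beta_j(z)f^\gamma_k(z)-\Gamma^l_{jk}(z,\bar y)f^\alpha_l(z)=0$$
for $y=z$. The left side is holomorphic in $(z,\bar y)$, so it also vanishes for $y=x$ fixed and $z$ near $x$. Thus $f$ is affine for the holomorphic connections $\Gamma(\cdot,\bar x)$ and $\Gamma(\cdot,\ov{f(x)})$.

The components of $R_x$ satisfy $\p_j\p_kR_x=\Gamma^l_{jk}(\cdot,\bar x)\p_lR_x$, so they are affine coordinates, and likewise in the target. Hence $R_{f(x)}\circ f=df_x\circ R_x$ near $x$, and then on $D_1$ as an identity of meromorphic maps. Choose $x$ close to $p$, so that $f(x)$ is close to $F(p)$. We obtain \eqref{linear} again and conclude as in case (a). \qed

\section{Isometric embeddings that are not holomorphic}

\subsection{Lemmata}
The first lemma reduces the problem to finding enough analytic discs. A \emph{slice} is a nonempty intersection of $\B^n$ with an affine complex line.

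\begin{lemma}\label{criterion}
Let $D\subset\B^n\times\C^{m-n}$ be a domain, and let $f(z)=(z,u(z))$ with $u\in C^1(\B^n,\C^{m-n})$. Suppose that for each $a\in\B^n$ and each unit vector $v$ there is a holomorphic map $h$ on the slice $\B^n\cap(a+\C v)$ whose graph lies in $D$, with $h(a)=u(a)$ and $dh_a(v)=du_a(v)$. Then \eqref{iso} holds.
\end{lemma}

\begin{proof}
Slices are complex geodesics of the ball, so $\kappa_D(f(a),df_av)\le\kappa_{\B^n}(a,v)$. Integrating gives $k_D(f(x),f(y))\le k_{\B^n}(x,y)$. The projection $D\to\B^n$ gives $k_{\B^n}(x,y)=c_{\B^n}(x,y)\le c_D(f(x),f(y))$.
\end{proof}

The discs used for $v$ and for $iv$ may differ. This is what allows $u$ to be non-holomorphic.

\begin{lemma}\label{bump}
There are $\theta,c\in(0,1/2)$ and a real function $\omega\in C_c^\infty(\{|w-1|<1/2\})$ such that $\Lambda(w)=|w|^2+\omega(w)$ satisfies
$$\Lambda\ge0\ \text{ and }\ \Lambda_{w\bar w}\ge c\ \text{ on }\C,\qquad\Lambda=0\ \text{ on }[1-\theta,1+\theta].$$
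\end{lemma}

\begin{proof}
Take a cutoff $\chi$ supported in $\{|w-1|<1/4\}$ and equal to $1$ near $1$. For small $s>0$, the function $\phi=|w|^2+s\chi\log|w-1|$ is subharmonic. Let $\Theta$ be smooth, convex and nondecreasing, with $\Theta(t)=0$ for $t\le-1/4$ and $\Theta(t)=t$ for $t\ge1/4$.

Put $\Lambda_0=\Theta\circ\phi$ on $\{|w-1|<1/2\}$ and $\Lambda_0=|w|^2$ elsewhere. This function is smooth, subharmonic and nonnegative. It vanishes near $1$, and it equals $|w|^2$ for $|w-1|\ge1/4$. Choose $0\le\sigma\in C_c^\infty(\{|w-1|<1/2\})$ equal to $(\im w)^2$ on $\{|w-1|\le1/3\}$. Then $\Lambda=\Lambda_0+s'\sigma$ works for small $s'>0$.
\end{proof}

\begin{lemma}\label{jets}
Let $a_0\in\B^n$, $|v_0|=1$ and $\ell(z)=\langle z-a_0,v_0\rangle$. There are a neighborhood $\mathcal U$ of $(a_0,v_0)$ and $\eta_0>0$ with the following property. For $(a,v)\in\mathcal U$ and $|\alpha|,|\beta|<\eta_0$, there is a holomorphic function $h$ on the closure of $\Sigma=\B^n\cap(a+\C v)$ with
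$$h(a)=\alpha,\qquad dh_a(v)=\beta,\qquad h/\ell^2\in[1-\theta,1+\theta]\ \text{ on }\p\Sigma.$$
Moreover $(1-|a_0|)/2\le|\ell|\le2$ on $\p\Sigma$.
\end{lemma}

\begin{proof}
At $(a_0,v_0)$ we have $|\ell|\ge1-|a_0|$ on $\p\Sigma$, so the last assertion holds by continuity. For $(a,v)$ near $(a_0,v_0)$, the function $\ell$ has one simple zero in $\Sigma$. Let $\mu:\Sigma\to\Delta$ be a M\"obius map vanishing there and depending continuously on $(a,v)$. For $|\xi_0|+|\xi_1|\le\theta/2$ set
$$h=\ell^2\big(1+\xi_0\mu^{-2}+\xi_1\mu^{-1}+\bar\xi_1\mu+\bar\xi_0\mu^2\big).$$
This function is holomorphic on $\ov\Sigma$, and it satisfies the boundary condition because $|\mu|=1$ on $\p\Sigma$.

The map $(\xi_0,\xi_1)\mapsto(h(a),dh_a(v))$ is real affine and depends continuously on $(a,v)$. At $(a_0,v_0)$ we have $\mu(a_0)=0$ and $h=(\ell/\mu)^2(\xi_0+\xi_1\mu+O(\mu^2))$, so this map is linear and invertible. For nearby $(a,v)$, the image of $\{|\xi_0|+|\xi_1|\le\theta/2\}$ therefore contains a fixed neighborhood of $0$.
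\end{proof}

\subsection{Proof of Theorem~\ref{example}}

\begin{proof}[Proof of {\rm(i)}]
Cover $X\times\{|v|=1\}$ by neighborhoods $\mathcal U_1,\dots,\mathcal U_N$ from Lemma~\ref{jets}, centered at points of this set. Let $\ell_1,\dots,\ell_N$ be the corresponding affine functions, and take a common $\eta_0$. Put $b=\frac12\operatorname{dist}(X,\p\B^n)$. Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ on $\{b\le|\zeta|\le2\}$, and supported in $\{b/2<|\zeta|<3\}$. For $T>1$ put $s_j(z)=T^j\ell_j(z)^2$ and
$$V(z,w)=|w|^2+\sum_{j=1}^N\chi(\ell_j(z))\,|s_j(z)|^2\,\omega\Big(\frac w{s_j(z)}\Big).$$
The $j$th term is a smooth compactly supported function of $(\ell_j,w)$, so all its derivatives are bounded. It is supported in the annulus $T^jb^2/8\le|w|\le14T^j$. Fix $T$ so large that these annuli are disjoint. Over the $j$th annulus, where $\ell_j\ne0$,
$$V=(1-\chi(\ell_j))|w|^2+\chi(\ell_j)|s_j|^2\Lambda(w/s_j).$$
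It follows that $V\ge0$ and $V_{w\bar w}\ge c$ everywhere, that $V(z,0)=0$, and that
\begin{equation}\label{zero}
V(z,w)=0\quad\text{if }b\le|\ell_j(z)|\le2\text{ and }w/s_j(z)\in[1-\theta,1+\theta].
\end{equation}

On $\C^n\times\C\times\C^{m-n-1}$ define
\begin{equation}\label{domain}
\varrho(z,w,w')=|z|^2+\e^2V(z,w/\e)+|w'|^2-1,\qquad D=\{\varrho<0\}.
\end{equation}
In the complex Hessian of $\varrho$, the $z\bar z$ block is $I+O(\e^2)$, the $z\bar w$ entries are $O(\e)$, and the $w\bar w$ entry is at least $c$. So $\varrho$ is strictly plurisubharmonic on $\C^m$ for small $\e$.

The difference between $\varrho$ and the standard defining function of $\B^m$ is $O(\e)$ in $C^1$ and $O(1)$ in $C^2$, hence $O(\e^{1-\alpha})$ in $C^{1,\alpha}$. Thus, for small $\e$, the domain $D$ is bounded, star-shaped, smooth and strongly pseudoconvex. Also $\B^n\times\{0\}\subset D\subset\B^n\times\C^{m-n}$.

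Let $\eta=\e\eta_0$ and let $u$ be as in the statement. We check the hypothesis of Lemma~\ref{criterion}. If $a\notin X$, the zero map works. If $a\in X$, choose $j$ with $(a,v)\in\mathcal U_j$, and take $h$ from Lemma~\ref{jets} with
$$h(a)=\frac{u(a)}{\e T^j},\qquad dh_a(v)=\frac{du_a(v)}{\e T^j}.$$
By \eqref{zero}, $\varrho$ vanishes on the boundary of the graph of $(\e T^jh,0)$ over $\Sigma$. It is strictly subharmonic on this graph, so it is negative in the interior. The graph therefore lies in $D$, and \eqref{iso} follows.

Finally, a nonzero compactly supported $u$ is not holomorphic, and the component $z$ of $f$ is not antiholomorphic.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Define $D\subset\C^2$ by \eqref{domain}, with $V(z,w)=|w|^2+\chi(z)|z|^4\omega(w/z^2)$ and $b=1/2$. Let $\mathcal P$ be the real vector space of polynomials $P$ of degree at most $4$ for which $P/z^2$ is real on $\p\Delta$. As above, $D$ is smooth and strongly pseudoconvex for small $\e$. It contains the graph of $\e(z^2+P)$ over $\Delta$ whenever $P\in\mathcal P$ and $\sup_\Delta|P|\le\theta$.

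Let $\phi$ be a real $2\pi$-periodic $C^3$ function that is $C^4$ on no interval. For $\tau\in\R$ define $P_\tau\in\mathcal P$ by
$$P_\tau(e^{is})=e^{2is}\big[\phi(\tau)+\phi'(\tau)\sin(s-\tau)+\phi''(\tau)(1-\cos(s-\tau))\big].$$
The $\tau$-derivative of the bracket is $(\phi'+\phi''')(\tau)(1-\cos(s-\tau))$. So $\p_\tau P_\tau$ has a double zero at $e^{i\tau}$.

Put $u(a)=\chi_0(|a|)P_{\arg a}(a)$, where $\chi_0$ is smooth, vanishes near $0$, and equals $1$ near $1$. Then $u\in C^1(\ov\Delta)$. For $a=|a|e^{i\tau}\in\Delta$ and $|v|=1$,
\begin{align*}
\alpha&:=u(a)-P_\tau(a)=O((1-|a|)^3),\\
\beta&:=du_a(v)-P_\tau'(a)v=O((1-|a|)^2),
\end{align*}
with constants proportional to $\|\phi\|_{C^3}$. In fact $\alpha=0$ when $|a|$ is near $1$.

Choose $Q(z)=(1-\bar az)^2(\xi_0+\xi_1(z-a))$ with $Q(a)=\alpha$ and $Q'(a)v=\beta$. Then
$$|\xi_0|+|\xi_1|\lesssim\frac{|\alpha|}{(1-|a|)^3}+\frac{|\beta|}{(1-|a|)^2}\lesssim\|\phi\|_{C^3}.$$
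The polynomial $Q^*(z)=z^4\,\ov{Q(1/\bar z)}$ has a double zero at $a$, and $Q+Q^*\in\mathcal P$. So $P=P_\tau+Q+Q^*$ belongs to $\mathcal P$ and satisfies
$$P(a)=u(a),\qquad P'(a)v=du_a(v),\qquad\sup_\Delta|P|\lesssim\|\phi\|_{C^3}.$$
After multiplying $\phi$ by a small constant, Lemma~\ref{criterion} applies to $f(z)=(z,\e(z^2+u(z)))$.

The boundary map is $e^{i\tau}\mapsto(e^{i\tau},\e e^{2i\tau}(1+\phi(\tau)))$, which is $C^4$ on no arc. The map $f$ is nowhere antiholomorphic. If it were holomorphic near a boundary point, Schwarz reflection applied to $u/z^2$ would make $\phi$ real analytic on an interval, a contradiction.
\end{proof}

\end{document}
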